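\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Par}{\operatorname{Par}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Affine bounded Littlewood identities]{A short proof of the bounded
Littlewood identities for cylindric Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The affine bounded Littlewood identities of Huh, Kim, Krattenthaler and Okada
evaluate the sum of all cylindric Schur functions with given periods as a
determinant. The known proofs rest on the minor summation formula and on Gordon's
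reduction of a Pfaffian to a determinant. We give a short proof that uses neither
and treats both parities at once. The determinant is an average over roots of
unity, and all Schur polynomials that occur have the same average. The argument
also yields the six companion identities of symplectic and even orthogonal type.
\end{abstract}

\maketitle

\section{Introduction}

A bounded Littlewood identity evaluates a sum of Schur functions $s_\la(\vx)$,
$\vx=\{x_1,x_2,\dots\}$, over shapes with a limited number of rows or columns.
Write $e_n=e_n(\vx)$ for the elementary symmetric functions, with $e_0=1$ and
$e_n=0$ for $n<0$, and put
\[
  f_r=\sum_{n\in\Z}e_ne_{n+r}.
\]
The two basic examples are
\begin{align}
  \sum_{\ell(\la)\le 2h+1}s_{\la'}(\vx)
  &=\sum_{n\ge0}e_n\cdot\det_{1\le i,j\le h}(f_{j-i}-f_{i+j}),\label{eq:BL1}\\
  \sum_{\ell(\la)\le 2h}s_{\la'}(\vx)
  &=\det_{1\le i,j\le h}(f_{j-i}+f_{i+j-1}),\label{eq:BL2}
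\end{align}
where $\ell(\la)$ is the length and $\la'$ the conjugate of the partition $\la$.
See \cite[Th.~7.1]{Stembridge} for this form, and \cite[Sec.~1]{HKKO} for the
history, which involves work of Gordon, Houten and Macdonald.

Huh, Kim, Krattenthaler and Okada \cite{HKKO} discovered affine versions of
\eqref{eq:BL1} and \eqref{eq:BL2}. Given positive integers $m$ and $w$, we always
write $N=m+w$. Let $\Par(m,w)$ consist of the partitions
$\la=(\la_1,\dots,\la_m)$, zero parts allowed, with $\la_1-\la_m\le w$. For such
$\la$ define
\begin{equation}\label{eq:C}
  C_\la=\sum_{\substack{k_1,\dots,k_m\in\Z\\k_1+\dots+k_m=0}}
  \det_{1\le i,j\le m}\big(e_{\la_i-i+j+Nk_i}\big).
\end{equation}
By a theorem of Gessel and Krattenthaler \cite{GK}, this is a cylindric Schur
function in the sense of Postnikov \cite{Postnikov}. It is denoted by
$s_{\la[m,w]'}(\vx)$ in \cite{HKKO}. The subject of this note is the following
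result, \cite[Th.~1.2]{HKKO}.

\begin{thm}[\sc Huh--Kim--Krattenthaler--Okada]\label{thm:main}
Let $h$ and $w$ be positive integers. If $m=2h+1$, then
\begin{equation}\label{eq:odd}
  \sum_{\la\in\Par(m,w)}C_\la
  =\sum_{n\ge0}e_n\sum_{k_1,\dots,k_h\in\Z}
  \det_{1\le i,j\le h}\big(f_{j-i+Nk_i}-f_{i+j+Nk_i}\big).
\end{equation}
If $m=2h$, then
\begin{equation}\label{eq:even}
  \sum_{\la\in\Par(m,w)}C_\la
  =\sum_{k_1,\dots,k_h\in\Z}(-1)^{k_1+\dots+k_h}
  \det_{1\le i,j\le h}\big(f_{j-i+Nk_i}+f_{i+j-1+Nk_i}\big).
\end{equation}
\end{thm}

Letting $w\to\infty$ recovers \eqref{eq:BL1} and \eqref{eq:BL2}. Among the
consequences drawn in \cite{HKKO} is an equality between numbers of cylindric
standard Young tableaux and of matchings with bounded crossings and nestings.

We know of two proofs of Theorem~\ref{thm:main}, both in \cite{HKKO} and both
modelled on \cite{Stembridge}. They write the left-hand side as a sum of minors,
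turn it into a Pfaffian by the minor summation formula \cite{Okada,IW}, and halve
its size by a lemma of Gordon \cite{Gordon}. In between, the first proof computes
the entries of the Pfaffian by a case analysis of remainders modulo $N$. The
second constructs auxiliary skew-symmetric matrices with prescribed sub-Pfaffians.
In both, the two parities of $m$ need separate calculations.

\medskip
We start from the right-hand side instead. It is a weighted average of
$\prod_{i,j}(1+x_iz_j)$, where $z_1,\dots,z_m$ are distinct $N$-th roots of
$(-1)^{m-1}$ forming a set closed under inversion. At such points the product
equals $\sum_\la C_\la\,s_\la(z)$. So it remains to see that the average of
$s_\la(z)$ is the same for all $\la\in\Par(m,w)$. This comes down to the fact that
\[
  \frac{y+1}{y-1}\,(y^r-y^{-r})=y^r+2y^{r-1}+\dots+2y^{1-r}+y^{-r}
\]
has constant term $2$, whatever the value of $r\ge1$. The proof needs only the
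multilinearity of determinants and the Vandermonde determinant. In particular, it
does not use \eqref{eq:BL1} or \eqref{eq:BL2}.

The closest earlier work is that of Baik and Rains \cite{BR}, who express the
classical sums as integrals over orthogonal and symplectic groups. Our
Lemma~\ref{lem:det} is a discrete form of \cite[Th.~2.2]{BR}, with the same proof,
and we also borrow their way of fixing constants. Finite averages of this kind are
known as cubature rules \cite{vDE}. Finding the coefficients in a bounded Littlewood
identity as integrals is the method of Rains and Warnaar \cite{RW}, used for Schur
functions by Albion \cite{Albion}. The expansion \eqref{eq:pairs} along pairs of
columns goes back to de Bruijn \cite{deBruijn}. Lemma~\ref{lem:cauchy} is a
standard fact about fusion rings and quantum cohomology (compare
\cite{GW,Postnikov,Dobner}), and the reindexing in its proof corresponds to
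\cite[Lems.~5.1 and~6.2]{HKKO}. What we add is the observation that a single finite
average both produces the affine determinant and is constant on the Schur
polynomials indexed by $\Par(m,w)$. Everything we use is proved below.

\medskip
Section~\ref{sec:prelim} fixes notation and proves the two lemmas.
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In
Section~\ref{sec:further}, which is not needed for that theorem, a change of weight
gives the six other affine bounded Littlewood identities of \cite{HKKO}.

\section{Definitions and preliminaries}\label{sec:prelim}

A monomial involves only finitely many of the $x_i$, so we may assume that $\vx$ is
finite. All sums below then have finitely many nonzero terms. We set
\[
  E(y)=\sum_{n}e_ny^n=\prod_i(1+x_iy),\qquad\text{so that}\qquad
  E(y)E(1/y)=\sum_{r\in\Z}f_ry^r .
\]
We fix a sign $\ep\in\{1,-1\}$ and let $\Omega$ be the set of the $N$ complex
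solutions of $y^N=\ep$. This set is closed under inversion.

\subsection{Schur polynomials at roots of unity}

For $\mu\in\Z^m$ and $z=(z_1,\dots,z_m)$ let
$a_\mu(z)=\det_{1\le i,j\le m}(z_j^{\mu_i})$, and let $\delta=(m-1,\dots,1,0)$. Then
$a_\delta(z)=\prod_{i<j}(z_i-z_j)$, and the Schur polynomial is
$s_\la(z)=a_{\la+\delta}(z)/a_\delta(z)$. Note that $\la\in\Par(m,w)$ if and only if
$\nu=\la+\delta$ satisfies $\nu_m\ge0$ and
\begin{equation}\label{eq:alcove}
  \nu_1>\nu_2>\dots>\nu_m>\nu_1-N.
\end{equation}

\begin{lem}\label{lem:cauchy}
If $z_1,\dots,z_m$ are distinct elements of $\Omega$, then
\[
  \prod_{j=1}^mE(z_j)=\sum_{\la\in\Par(m,w)}C_\la\,s_\la(z).
\]
\end{lem}

\begin{proof}
Put $D(\mu)=\det_{1\le i,j\le m}(e_{\mu_i-m+j})$, an alternating function of
$\mu\in\Z^m$. By linearity in the rows,
\[
  a_\delta(z)\prod_{j=1}^mE(z_j)
  =\det_{1\le i,j\le m}\big(z_i^{m-j}E(z_i)\big)
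  =\sum_{\mu\in\Z^m}D(\mu)\,z_1^{\mu_1}\cdots z_m^{\mu_m}
  =\sum_{\mu_1>\dots>\mu_m}D(\mu)\,a_\mu(z).
\]
The last summand depends only on the set $S=\{\mu_1,\dots,\mu_m\}$. It vanishes if
two elements of $S$ are congruent modulo $N$, since $a_\mu(z)$ then has two
proportional rows.

The remaining sets are the sets $\{\nu_1+Nk_1,\dots,\nu_m+Nk_m\}$, where $\nu$
satisfies \eqref{eq:alcove} and $k_1+\dots+k_m=0$, and each arises exactly once.
Indeed, the solutions $\nu$ of \eqref{eq:alcove} with the same residues as $S$ are
the runs of $m$ consecutive elements of $S+N\Z$. Moving a run up by one place
raises its sum by $N$. Hence exactly one run has the same sum as $S$, and this run
determines $k$.

Since $a_{\nu+Nk}(z)=\ep^{k_1+\dots+k_m}a_\nu(z)=a_\nu(z)$, our sum equals
$\sum_\nu a_\nu(z)\sum_kD(\nu+Nk)$. If $\nu_m<0$, then all $\nu_i$ are less than
$N$, so $\nu+Nk$ has a negative entry: the last one if $k=0$, and any one with
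$k_i<0$ otherwise. In this case $D(\nu+Nk)$ has a zero row. If $\nu_m\ge0$, then
$\nu=\la+\delta$ with $\la\in\Par(m,w)$, and $\sum_kD(\nu+Nk)=C_\la$. Now divide by
$a_\delta(z)\ne0$.
\end{proof}

\subsection{Determinants as averages}

For a Laurent polynomial $G$ in $y_1,\dots,y_g$, let $\av G$ be its mean value on
$\Omega^g$. The mean of a product of functions of separate variables is the product
of their means. In one variable,
\begin{equation}\label{eq:mean}
  \av{y^r}=\begin{cases}\ep^k,&\text{if $r=Nk$ with $k\in\Z$,}\\
  0,&\text{otherwise.}\end{cases}
\end{equation}
Therefore
\begin{equation}\label{eq:F}
  F_r:=\sum_{k\in\Z}\ep^kf_{r+Nk}=\av{y^{-r}E(y)E(1/y)}=\av{y^{r}E(y)E(1/y)}.
\end{equation}
We abbreviate $t=y+1/y$ and $t_i=y_i+1/y_i$.

\begin{lem}\label{lem:det}
Let $g\ge0$, and let $(\tau,\eta,\rho(t))$ be one of the triples
\[
  (1,1,2+t),\qquad(-1,0,4-t^2),\qquad(-1,1,2-t),\qquad(1,2,4).
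\]
Put $W=\prod_{i=1}^g\rho(t_i)\prod_{1\le i<j\le g}(t_i-t_j)^2$. There is a constant
$c$, independent of $\vx$, such that
\[
  \det_{1\le i,j\le g}\big(F_{j-i}+\tau F_{i+j-\eta}\big)
  =c\,\Big\langle W\prod_{i=1}^gE(y_i)E(1/y_i)\Big\rangle .
\]
\end{lem}

\begin{proof}
Let $u_i(y)=y^i+\tau y^{\eta-i}$. Then
\[
  u_i(y)u_j(1/y)=y^{i-j}+y^{j-i}+\tau\big(y^{i+j-\eta}+y^{\eta-i-j}\big),
\]
and in particular $u_1(y)u_1(1/y)=\rho(t)$. We have $u_{i+1}=tu_i-u_{i-1}$, and
$u_0/u_1$ equals $1$, $0$, $-1$, $t/2$ in the four cases. Hence $u_i=u_1p_i(t)$ for
$i\ge1$, with a polynomial $p_i$ of degree exactly $i-1$. By \eqref{eq:F}, the
$(i,j)$-entry of our matrix is thus $\frac12\av{p_i(t)p_j(t)G(y)}$, where
$G(y)=\rho(t)E(y)E(1/y)$. Expanding two determinants gives Andr\'eief's identity,
\begin{align*}
  \Big\langle\big(\det_{i,j}p_i(t_j)\big)^2\prod_{j=1}^gG(y_j)\Big\rangle
  &=\sum_{\si,\pi\in\mathfrak S_g}\sgn(\si\pi)
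    \prod_{j=1}^g\av{p_{\si(j)}(t)p_{\pi(j)}(t)G(y)}\\
  &=g!\,\det_{i,j}\av{p_i(t)p_j(t)G(y)}.
\end{align*}
Finally, $\det_{i,j}p_i(t_j)$ is a constant multiple of $\prod_{i<j}(t_i-t_j)$.
\end{proof}

\section{Proof of the affine bounded Littlewood identities in
Theorem~\ref{thm:main}}\label{sec:proof}

In this section $\ep=(-1)^{m-1}$ and $g=h$. Let $R$ denote the right-hand side of
\eqref{eq:odd} or \eqref{eq:even}. The parity of $m$ enters through the following
data, in which $R$ has been rewritten by linearity in the rows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 m & R & \rho(t) & z=(z_1,\dots,z_m)\\ \hline
 2h & \det(F_{j-i}+F_{i+j-1}) & 2+t & (y_1,1/y_1,\dots,y_h,1/y_h)\\
 2h+1 & E(1)\det(F_{j-i}-F_{i+j}) & 4-t^2 & (y_1,1/y_1,\dots,y_h,1/y_h,1)
\end{array}
\]
With $W$ as in Lemma~\ref{lem:det}, that lemma says in both cases that
\begin{equation}\label{eq:step1}
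  R=c\,\Big\langle W\prod_{j=1}^mE(z_j)\Big\rangle .
\end{equation}
Below we establish two more identities:
\begin{gather}
  \Big\langle W\prod_{j=1}^mE(z_j)\Big\rangle
  =\sum_{\la\in\Par(m,w)}C_\la\av{W s_\la(z)},\label{eq:step2}\\
  \av{Ws_\la(z)}=\av W\qquad\text{for all }\la\in\Par(m,w).\label{eq:step3}
\end{gather}
Together the three give $R=c\av W\sum_\la C_\la$. At $\vx=0$ we have $E=1$, $F_0=1$
and $F_r=0$ for $0<|r|<N$. The matrix in $R$ is then the identity matrix, and
\eqref{eq:step1} reads $1=c\av W$. Theorem~\ref{thm:main} follows.

\begin{proof}[Proof of \eqref{eq:step2}]
From $(u-y_j)(u-1/y_j)=u(u+1/u-t_j)$, applied with $u=y_i$, $1/y_i$ and $1$, we get
\begin{equation}\label{eq:vdm}
  a_\delta(z)=\prod_{i=1}^h(y_i-1/y_i)\prod_{i<j}(t_i-t_j)^2\times
  \begin{cases}1,&\text{if $m=2h$,}\\
  \prod_{i=1}^h(2-t_i),&\text{if $m=2h+1$.}\end{cases}
\end{equation}
Consider a point of $\Omega^h$. All $z_j$ lie in $\Omega$, and if they are distinct
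then Lemma~\ref{lem:cauchy} applies. If they are not distinct, then by
\eqref{eq:vdm} either $t_i=t_j$ for some $i<j$, or $y_i=\pm1$ for some $i$. This
forces $W=0$: we always have $\rho(-2)=0$, while $1\in\Omega$ only for odd $m$, and
then $\rho(2)=0$. So the identity of Lemma~\ref{lem:cauchy}, multiplied by $W$,
holds at every point of $\Omega^h$, and we may take its mean.
\end{proof}

\begin{proof}[Proof of \eqref{eq:step3}]
Let $\nu=\la+\delta$. Since $2+t=(y-1/y)\frac{y+1}{y-1}$, formula \eqref{eq:vdm}
shows that, for either parity of $m$,
\[
  W s_\la(z)=a_\nu(z)\prod_{i=1}^h\frac{y_i+1}{y_i-1}
\]
as rational functions of $y_1,\dots,y_h$. Laplace expansion along the pairs of
columns $2i-1,2i$ gives
\begin{equation}\label{eq:pairs}
  a_\nu(z)=\sum_{\si}\sgn(\si)\prod_{i=1}^h\big(y_i^{r_i}-y_i^{-r_i}\big),
  \qquad r_i=\nu_{\si(2i-1)}-\nu_{\si(2i)},
\end{equation}
summed over all $\si\in\mathfrak S_m$ with $\si(2i-1)<\si(2i)$ for $i=1,\dots,h$.
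By \eqref{eq:alcove}, we have $0<r_i<N$. For $0<r<N$, it follows from
\eqref{eq:mean} that
\[
  \av{\frac{y+1}{y-1}\,(y^r-y^{-r})}
  =\av{y^r+2y^{r-1}+\dots+2y^{1-r}+y^{-r}}=2 .
\]
Hence $\av{Ws_\la(z)}=2^h\sum_\si\sgn(\si)$. This does not depend on $\la$, so it
equals its value at $\la=\emptyset$, which is $\av W$.
\end{proof}

\begin{rems}
(1) The sum $\sum_\si\sgn(\si)$ is a multiple of a Pfaffian with all entries equal
to~$1$, and this is the one trace of Pfaffians in the proof. We did not need its
value.

\smallskip\noindent
(2) In \cite[Th.~3.1]{HKKO} the theorem is restated with $C_\la$ defined by
cylindric row-strict tableaux. Equivalently, for $\vx=\{x_1,\dots,x_n\}$, one sums
$\prod_i x_i^{|\la^i|-|\la^{i-1}|}$ over all chains
$\emptyset=\la^0,\la^1,\dots,\la^n=\la$ in $\Par(m,w)$ with
$\la^i-\la^{i-1}\in\{0,1\}^m$. Our proof gives this version directly, without
\cite{GK}, because it uses $C_\la$ only through Lemma~\ref{lem:cauchy}. For the
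tableau definition, that lemma follows by induction on $n$ from
\[
  a_{\la+\delta}(z)\prod_{j=1}^m(1+x_nz_j)
  =\sum_{\theta\in\{0,1\}^m}x_n^{|\theta|}\,a_{\la+\theta+\delta}(z).
\]
Indeed, if $\la\in\Par(m,w)$ and $\la+\theta\notin\Par(m,w)$, then two entries of
$\la+\theta+\delta$ differ by $0$ or $N$, and the term vanishes.
\end{rems}

\section{The symplectic and even orthogonal cases}\label{sec:further}

We now derive \cite[Ths.~3.3 and~3.4]{HKKO}. As before, $h$ and $w$ are positive
integers, but both signs $\ep$ are allowed in the definition \eqref{eq:F} of $F_r$.
We write $\chi[\,\cdot\,]$ for the truth value, $1$ or $0$, of a statement.

\begin{thm}[\sc Symplectic case]\label{thm:sp}
Let $m=2h$. Let $A$ be the set of $\la\in\Par(m,w)$ with $\la_{2i-1}=\la_{2i}$ for
$1\le i\le h$, and $B$ the set of those with $\la_1-\la_m=w$ and
$\la_{2i}=\la_{2i+1}$ for $1\le i<h$. Then
\[
  \sum_{\la\in A}C_\la-\ep\sum_{\la\in B}C_\la
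  =\det_{1\le i,j\le h}(F_{j-i}-F_{i+j}).
\]
\end{thm}

\begin{thm}[\sc Even orthogonal case]\label{thm:so}
Let $w$ be even. Let $\Sigma_0$ (respectively $\Sigma_1$) be the sum of $C_\la$ over
those $\la\in\Par(m,w)$ for which $\la_1,\dots,\la_m$ are all even (respectively
all odd). Then
\[
  \Sigma_0+(-1)^{m-1}\ep\,\Sigma_1=
  \begin{cases}
    \frac12\det_{1\le i,j\le h}(F_{j-i}+F_{i+j-2}),&\text{if $m=2h$, $\ep=-1$,}\\[2pt]
    E(1)E(-1)\det_{1\le i,j\le h-1}(F_{j-i}-F_{i+j}),&\text{if $m=2h$, $\ep=1$,}\\[2pt]
    E(\ep)\det_{1\le i,j\le h}(F_{j-i}-\ep F_{i+j-1}),&\text{if $m=2h+1$.}
  \end{cases}
\]
\end{thm}

Each right-hand side $R$ equals $1$ at $\vx=0$. In each case we choose $g$, $\rho$
and $z$ so that \eqref{eq:step1} holds by Lemma~\ref{lem:det}, and so that the $z_j$
are distinct elements of $\Omega$ at all points of $\Omega^g$ where $W\ne0$. Then
$c\av W=1$ and \eqref{eq:step2} hold as before, whence
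\begin{equation}\label{eq:general}
  R=\sum_{\la\in\Par(m,w)}\frac{\av{Ws_\la(z)}}{\av W}\,C_\la .
\end{equation}
Only these ratios have to be computed. Again we write $\nu=\la+\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Take $g=h$, $\rho(t)=4-t^2$ and $z=(y_1,1/y_1,\dots,y_h,1/y_h)$. By \eqref{eq:vdm},
$W=a_\delta(z)\prod_i(1/y_i-y_i)$, so \eqref{eq:general} applies. For $0<r<N$,
\[
  \av{(1/y-y)(y^r-y^{-r})}=2\chi[r=1]-2\ep\,\chi[r=N-1].
\]
A difference $\nu_a-\nu_b$ with $a<b$ equals $1$ precisely when $b=a+1$ and
$\la_a=\la_b$. It equals $N-1$ precisely when $(a,b)=(1,m)$ and $\la_1-\la_m=w$. So
the only pairings in \eqref{eq:pairs} that can contribute are
$\{1,2\},\dots,\{m-1,m\}$ and $\{1,m\},\{2,3\},\dots,\{m-2,m-1\}$. Each comes from
$h!$ permutations, all of them even. Thus
\[
  \av{Ws_\la(z)}=2^hh!\,\big(\chi[\la\in A]-\ep\,\chi[\la\in B]\big),
\]
also for $h=1$, where the two pairings coincide. As $\emptyset\in A\setminus B$, we
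have $\av W=2^hh!$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:so}]
Let $P=\Omega\cap\{1,-1\}$. Since $N\equiv m\pmod2$, this set is $\emptyset$,
$\{1,-1\}$, $\{\ep\}$ in the three cases. Take $g=(m-|P|)/2$, and let $z$ consist of
$y_1,1/y_1,\dots,y_g,1/y_g$ followed by the elements of $P$. The function $\rho(t)$
that Lemma~\ref{lem:det} attaches to our determinant is a nonzero constant multiple
of $\prod_{p\in P}(2-pt)$. As in \eqref{eq:vdm}, we find
\[
  a_\delta(z)=\kappa\,W\prod_{i=1}^g(y_i-1/y_i)
\]
with a constant $\kappa\ne0$. If $y_i\in\Omega$ equals $\pm1$, then $y_i\in P$ and
$\rho(t_i)=0$. Hence \eqref{eq:general} applies.

For $0<r<N$, the mean of $(y^r-y^{-r})/(y-1/y)=y^{r-1}+y^{r-3}+\dots+y^{1-r}$ is
$\chi[r\text{ is odd}]$. Expanding $a_\nu(z)$ as in \eqref{eq:pairs}, with $g$ pairs
of columns, we obtain
\[
  \kappa\av{Ws_\la(z)}=\sum_\si\sgn(\si)
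  \prod_{i=1}^g\chi\big[\nu_{\si(2i-1)}\not\equiv\nu_{\si(2i)}\bmod 2\big]
  \prod_{j>2g}z_j^{\nu_{\si(j)}} .
\]
Suppose that $\nu_a\equiv\nu_{a+1}\pmod2$ for some $a$. Then $a$ and $a+1$ are not
paired in any nonzero term, and exchanging these two values of $\si$ is a
sign-reversing involution on the nonzero terms. So the sum vanishes unless
$\la_1,\dots,\la_m$ all have the same parity. Moreover, the sum depends only on the
parities of the $\nu_i$. Comparing with $\la=\emptyset$, we see that the ratio in
\eqref{eq:general} is $1$ if all $\la_i$ are even, and that it is
$\prod_{p\in P}p=(-1)^{m-1}\ep$ if they are all odd.
\end{proof}

\end{document}
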